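\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\meff}{|\langle m_\nu\rangle|}
\newcommand{\bb}{(\beta\beta)_{0\nu}}

\begin{document}

\title{Finding the Neutrino Nature with Any Number of Light Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conditions under which a negative search for neutrinoless double beta decay excludes Majorana neutrinos are extended to any number of light states. The minimum of the effective mass allowed by the oscillation parameters, a bound on the total sterile mixing and a tritium bound is found in closed form. A least-squares fit with free endpoint and normalization is proved to supply the tritium bound in all these schemes at once. For the inverted ordering, sterile mixing below $0.0168$ and a fitted mass below $60$~meV, the effective mass exceeds $11$~meV. Heavier states are covered by an exact sum rule for the beta spectrum. The limit of the method is also found: a tower of sterile states can imitate a shift of the endpoint exactly.
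\end{abstract}

\maketitle

The solar and reactor mixing angles and both neutrino mass splittings are now measured at the percent level \cite{nufit}, but it is still unknown whether neutrinos are Dirac or Majorana particles. A signal of neutrinoless double beta decay, $\bb$, would decide the matter. If none is found, one needs a lower bound on the rate that Majorana neutrinos would have produced.

Czakon, Gluza and Zra{\l}ek \cite{cgz} derived such bounds from oscillation and tritium data in four schemes with three or four neutrinos. The three-neutrino case has since become precise \cite{ge,penedo}. In the inverted ordering the effective mass exceeds about $16$~meV, while in the normal ordering it can vanish. Light sterile neutrinos can cancel the amplitude in either ordering \cite{cancel}. This has been studied one scheme at a time, most recently for one \cite{jana,yang} and two \cite{goswami} extra states. Since the number of light states is unknown, a conclusion reached in any one scheme does not settle the neutrino nature.

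Here we remove the dependence on the scheme. We give a necessary and sufficient condition for the exclusion of Majorana neutrinos, valid for any number of light states. We then show how to obtain its tritium input without knowing the scheme, and determine what is lost when the extra masses spread over the whole beta spectrum.

The closest recent analysis is that of Yang and Liao \cite{yang}. They treat one extra state and apply the tritium bound to the three ordinary states only, so the cancellation survives. That states which cancel the amplitude also distort the tritium spectrum is known from the low-energy seesaw \cite{seesaw}. To our knowledge the general minimum (\ref{min}), the fit inequality (\ref{fit}), the sum rule (\ref{area}) and the degeneracy (\ref{shift}) are new.

Let the number of light states be arbitrary, and let $\nu_1,\nu_2,\nu_3$ be those that drive the observed oscillations. We write
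\begin{equation}
|U_{ei}|^2=(1-s)\,l_i\quad(i\le3),\qquad s=\sum_{k>3}|U_{ek}|^2,
\end{equation}
with $l_1=c_{12}^2c_{13}^2$, $l_2=s_{12}^2c_{13}^2$ and $l_3=s_{13}^2$. The smallest of $m_1,m_2,m_3$ is called $m_0$. The extra states may lie above or below it. The two decay observables are
\begin{equation}
\meff=\Big|\sum_k U_{ek}^2m_k\Big|,\qquad
m_\beta^2=\sum_k|U_{ek}|^2m_k^2,
\end{equation}
where both sums include the extra states. For $s=0$, the minimum of the first over the phases and the value of the second are the familiar
\begin{align}
\mu&=\max\Big\{0,\;2\max_i l_im_i-\sum_i l_im_i\Big\},\\
\bar m^2&=\sum_i l_im_i^2 .
\end{align}
The experimental information consists of three bounds,
\begin{equation}
\label{inputs}
s\le s_+,\qquad m_\beta\le b,\qquad \meff\le m_{\rm lim}.
\end{equation}

{\bf Arbitrary schemes.} Fix $m_i$ and $l_i$ for $i\le3$, with $(1-s_+)\bar m^2\le b^2$, since otherwise no spectrum is allowed. Minimize over the number, masses and mixings of the extra states and over all phases, subject to the first two bounds in Eq.~(\ref{inputs}). For Majorana neutrinos the result is
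\begin{equation}
\label{min}
\meff_{\min}=\max\{0,\;(1-s_+)\mu-S_+\},
\end{equation}
where
\begin{equation}
S_+=\sqrt{s_+\left[b^2-(1-s_+)\bar m^2\right]} .
\end{equation}

To prove this, put $S=\sum_{k>3}|U_{ek}|^2m_k$. The triangle and Schwarz inequalities give
\begin{align}
\meff&\ge(1-s)\mu-S,\label{tri}\\
S^2&\le s\left[m_\beta^2-(1-s)\bar m^2\right].
\end{align}
Both factors in the last line are nonnegative, and neither decreases when $s$ and $m_\beta$ are replaced by $s_+$ and $b$. Hence Eq.~(\ref{min}) is a lower bound. To attain it, choose the three ordinary phases so as to give $\mu$, and add one state of opposite phase with
\begin{equation}
|U_{e4}|^2=s_+,\qquad s_+m_4=\min\{S_+,(1-s_+)\mu\}.
\end{equation}
This spectrum has $m_\beta\le b$, and its normalized electron row can be completed to a unitary matrix. If all masses are also known not to exceed $M$, the same proof applies with $S_+$ replaced by $\min\{S_+,s_+M\}$.

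The bounds (\ref{inputs}) therefore exclude Majorana neutrinos in all schemes if and only if $(1-s_+)\mu>m_{\rm lim}$ and
\begin{equation}
\label{condition}
b^2<(1-s_+)\bar m^2+\frac{\left[(1-s_+)\mu-m_{\rm lim}\right]^2}{s_+}.
\end{equation}
For $s_+\to0$ the three-neutrino criterion is recovered.

Different states may have different natures \cite{mixed}. A Dirac state drops out of $\meff$, so Eq.~(\ref{tri}) requires only that the state with the largest $l_im_i$ be a Majorana particle. Condition (\ref{condition}) thus shows this state to be a Dirac particle whatever the others are. In all the applications below it is $\nu_1$.

{\bf Dependence on the tritium spectrum.} The use of Eq.~(\ref{condition}) needs a bound on the full sum $m_\beta^2$. A single-mass fit measures this sum only approximately \cite{effective}, and an extra state can bias the fitted endpoint and normalization. We now give a fit whose bias always has the safe sign.

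Let $x=E_0-E$ be the distance from the true endpoint for a massless neutrino. With the background subtracted and the known electron factors divided out, the expected spectrum is $n(x)=C\langle f(x-v)\rangle$, where
\begin{align}
f(x)&=\sum_k|U_{ek}|^2f_{m_k}(x),\\
f_m(x)&=x\sqrt{x^2-m^2}\;\theta(x-m).
\end{align}
The average is over a known energy smearing $v$, with zero mean, variance $\sigma^2$ and $|v|\le v_0$.

Suppose that no mass exceeds $M$. Take three or more bins with $x>M+v_0$, and fit them by least squares, with any fixed positive weights, to
\begin{equation}
\hat C\left[(x+\eta)^2+\sigma^2-\tfrac12m_{\rm fit}^2\right].
\end{equation}
The free parameters are $\hat C$, $m_{\rm fit}^2$ and the endpoint $E_0+\eta$. Whenever the fit returns $\hat C>0$, one has exactly
\begin{equation}
\label{fit}
m_\beta^2+2M\eta\le m_{\rm fit}^2,\qquad \eta\ge0,\qquad \hat C\le C .
\end{equation}
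An upper limit on $m_{\rm fit}$ may therefore be used as $b$ in every such scheme.

For the proof, note that for $x>M$ the function $x^2-f(x)$ equals $m_\beta^2/2$ plus a series in $1/x^2$ with nonnegative coefficients. Its smeared version $h(x)$ is thus nonincreasing, convex and at least $m_\beta^2/2$ in the fitted range. We have $n/C=x^2+\sigma^2-h$, and the fit is a linear projection onto parabolas. It returns $C(x^2+\sigma^2-q)$, where $q=q_0-q_1x+q_2x^2$ is the least-squares parabola of $h$. We claim that
\begin{equation}
\label{q}
q_1,q_2\ge0,\qquad q_0-\tfrac12Mq_1-\sigma^2q_2\ge\tfrac12m_\beta^2 .
\end{equation}

For three bins $x_1<x_2<x_3$ the fit is an interpolation,
\begin{equation}
q=h(x_1)+d_1(x_1-x)+d_2(x_1-x)(x_2-x),
\end{equation}
with $d_1\ge0$ by monotonicity and $d_2\ge0$ by convexity. Then $q_1,q_2\ge0$, and the combination in Eq.~(\ref{q}) equals
\begin{multline}
h(x_1)+d_1\big(x_1-\tfrac M2\big)\\
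+d_2\Big[\big(x_1-\tfrac M2\big)\big(x_2-\tfrac M2\big)-\tfrac{M^2}4-\sigma^2\Big].
\end{multline}
The square bracket is positive because $x_j>M+v_0\ge M+\sigma$, and the claim follows.

For more bins we use an observation of Jacobi \cite{jacobi}. By Cramer's rule and the Cauchy--Binet formula, the least-squares parabola is an average of the three-bin interpolations. Each triple is weighted by the product of its three fit weights and its squared Vandermonde determinant. The inequalities (\ref{q}) are linear, so they survive this average.

Finally, comparison of coefficients gives $c\equiv\hat C/C=1-q_2$, $2c\eta=q_1$ and
\begin{equation}
\tfrac12c\,m_{\rm fit}^2=c\eta^2+q_0-\sigma^2q_2\ge\tfrac12m_\beta^2+cM\eta .
\end{equation}
Since $0<c\le1$, this proves Eq.~(\ref{fit}).

In the normal ordering a large $\mu$ requires a lower bound on $m_0$. A nonzero $m_\beta$ does not provide one, since it might be due to the extra states. One further bin close to the endpoint does. Let $f^{(3)}=\sum_{i\le3}l_if_{m_i}$, which is nondecreasing in $x$ and obeys $f\ge(1-s_+)f^{(3)}$. By Eq.~(\ref{fit}), a bin at distance $\hat x$ from the fitted endpoint has $x\ge\hat x-b^2/2M$. Its rate therefore satisfies
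\begin{equation}
\label{low}
n/\hat C\ge(1-s_+)\left\langle f^{(3)}\big(\hat x-b^2/2M-v\big)\right\rangle .
\end{equation}
The right side falls as $m_0$ grows, so a low rate bounds $m_0$ from below in all schemes.

{\bf Heavier states.} For large $M$ the fitted bins lie far from the endpoint and determine $m_{\rm fit}$ poorly. One can then bound $S$ directly. Let $R(x)=f(x)/x^2$ be the ratio of the unsmeared spectrum to the massless one. For every $L>0$,
\begin{equation}
\label{area}
\int_0^L\![R(L)-R(x)]\,dx=\!\sum_{m_k<L}\!|U_{ek}|^2m_k\arccos\frac{m_k}L .
\end{equation}
Indeed, the left side equals $\int_0^Lx\,dR$, to which a state of mass $m$ and unit weight contributes
\begin{equation}
\int_m^L\frac{m^2\,dx}{x\sqrt{x^2-m^2}}=m\arccos\frac mL .
\end{equation}
The linear average of the masses has been discussed as an approximate fit parameter \cite{effective}. Equation (\ref{area}) relates it exactly to an area.

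Let $S_L$ be the share of the extra states in the right side of Eq.~(\ref{area}). To avoid the poorly measured region $x<\ell$ and the unknown $C$, define
\begin{equation}
J=\int_\ell^L\left[1-R(x)/R(L)\right]dx .
\end{equation}
Since $R$ is nondecreasing and at most one, $J\ge\int_\ell^L[R(L)-R(x)]\,dx$. The ordinary states contribute $(1-s)J_3$ to the last integral, where $J_3\ge0$ is its three-neutrino value. The extra states contribute at least $S_L-s\ell$. Thus $S_L\le J-(1-s_+)J_3+s_+\ell$.

Suppose the analysis uses an endpoint that is too low by $d\le\delta$, with $0\le\delta<\ell$, and obtains $\hat J$ from the same electron energies. The error multiplies $R(x)/R(L)$ by $[x(L-d)/((x-d)L)]^2$. This factor is at most $1$ for $d\le0$, and at most $[1+\delta/(x-\delta)]^2$ for $d>0$. As $R(x)/R(L)\le1$, integration gives $S_L\le K$, where
\begin{multline}
\label{K}
K=\hat J-(1-s_+)J_3+s_+\ell\\
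+2\delta\ln\frac L{\ell-\delta}+\frac{\delta^2}{\ell-\delta}.
\end{multline}
For any number of states with masses up to $M<L$, Eq.~(\ref{tri}) now yields
\begin{equation}
\label{heavy}
\meff\ge(1-s_+)\mu-\frac{K}{\arccos(M/L)} .
\end{equation}

{\bf Dependence on the endpoint.} The logarithm in Eq.~(\ref{K}) cannot be removed, because of an exact degeneracy. Let $0<\delta\le m$, $a=m+\delta$ and $z=(m/a)^{3/2}$. There is a density $\rho\ge0$, of total weight $1-z$, such that for all $x$
\begin{equation}
\label{shift}
f_m(x-\delta)=zf_a(x)+\int_{a^2}^\infty dy\,\rho(y)f_{\sqrt y}(x).
\end{equation}
A state of mass $a$ accompanied by this tower thus has the same beta spectrum as a single state of mass $m$ with the endpoint lowered by $\delta$.

Both sides vanish for $x\le a$. For $x>a$ put $u=x^2$ and write
\begin{align}
[(x-\delta)^2-m^2]^{3/2}&=(u-a^2)^{3/2}H(u),\\
H(u)&=\left(\frac{\sqrt u+m-\delta}{\sqrt u+m+\delta}\right)^{3/2}.
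\end{align}
The function $H$ is bounded and analytic off the negative axis, tends to $1$ at infinity, and has $H(a^2)=z$. On the upper edge of the cut the fraction has a phase between $0$ and $\pi/2$, so $g(t)={\rm Im}\,H(-t+i0)/\pi\ge0$. Cauchy's formula gives $H(u)=1-\int_0^\infty dt\,g(t)/(t+u)$, and hence
\begin{equation}
H(u)=z+(u-a^2)\int_0^\infty\frac{g(t)\,dt}{(t+a^2)(t+u)} .
\end{equation}
Differentiation of $[(u-y)/(t+y)]^{5/2}$ with respect to $y$ shows that
\begin{equation}
\frac52\int_{a^2}^u\frac{(u-y)^{3/2}}{(t+y)^{7/2}}\,dy
=\frac{(u-a^2)^{5/2}}{(t+u)(t+a^2)^{5/2}} .
\end{equation}
Combining these formulas we obtain
\begin{multline}
[(x-\delta)^2-m^2]^{3/2}=z(x^2-a^2)^{3/2}\\
+\int_{a^2}^{x^2}dy\,\rho(y)(x^2-y)^{3/2},
\end{multline}
with
\begin{equation}
\rho(y)=\frac52\int_0^\infty dt\,g(t)\frac{(t+a^2)^{3/2}}{(t+y)^{7/2}}\ge0 .
\end{equation}
The total weight is $\int dt\,g(t)/(t+a^2)=1-z$. A derivative with respect to $x$ gives Eq.~(\ref{shift}).

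To find the size of the tower, apply Eq.~(\ref{area}) to $R=(x'/x)^2r$, where $x'=x-\delta$ and $r=\sqrt{1-m^2/x'^2}$. We have
\begin{equation}
x\,dR=2\delta\,\frac{x'r}{x^2}\,dx+\frac{x'^2}{x}\,dr .
\end{equation}
Since $x'r\ge x-a$ and $x'^2/x\ge x'-\delta$,
\begin{equation}
\int_a^Lx\,dR\ge2\delta\Big(\ln\frac La-1\Big)+m\arccos\frac m{L-\delta}-\delta .
\end{equation}
The state of mass $a$ accounts for $za\arccos(a/L)$. This does not exceed the arccosine term above, because $za\le m$ and $a/L\ge m/(L-\delta)$. The tower therefore has
\begin{equation}
\label{tower}
S_L\ge2\delta\Big(\ln\frac La-\frac32\Big).
\end{equation}
Its $\hat J$, computed with the apparent endpoint, is that of a single state and stays bounded as $L$ grows. The coefficient $2\delta$ of $\ln L$ in Eq.~(\ref{K}) is thus the best possible. Discrete towers of sterile states arise in models with extra dimensions, and their beta spectra were studied in Ref.~\cite{kk}.

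{\bf Bounds on the mixing matrix.} We take the least favorable edges of the $3\sigma$ ranges of NuFit~7.0 (variant ATM-IC23) \cite{nufit}. These are $l_i=(0.6624,\,0.3135,\,0.0241)$ and $\delta m^2_{21}=7.67\times10^{-5}$~eV$^2$, with $\delta m^2_{31}=2.563\times10^{-3}$~eV$^2$ (normal) or $\delta m^2_{23}=2.462\times10^{-3}$~eV$^2$ (inverted). In both orderings $\sqrt{m^2+\delta m^2}\le m+\delta m^2/2m$ gives
\begin{equation}
\label{any}
\mu\ge0.3248\,m_0-\frac{43\ {\rm meV}^2}{m_0},\qquad \bar m\ge m_0 .
\end{equation}

In the inverted ordering $m_0$ can be eliminated. Write $\mu=(l_1-l_2)m_1-l_3m_0-l_2(m_2-m_1)$, minimize the first two terms over $m_0$, and note that $m_2-m_1$ is largest at $m_0=0$. Then
\begin{multline}
\label{io}
\mu\ge\sqrt{\delta m^2_{13}\left[(l_1-l_2)^2-l_3^2\right]}\\
-l_2\Big(\sqrt{\delta m^2_{23}}-\sqrt{\delta m^2_{13}}\Big)>16.7\ {\rm meV},
\end{multline}
and $\bar m\ge\sqrt{(1-l_3)\delta m^2_{13}}>48.2$~meV.

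For one extra state, with a splitting much larger than $\delta m^2_{21}$, solar data give $s<0.0168$ at $90\%$ and $s<0.0446$ at $99\%$ c.l.\ in the GS98 solar model. The projected sensitivity is $0.0065$ \cite{solar}. With several such states the averaged survival probability is $(1-s)^2P^{(3)}_{ee}+\sum_{k>3}|U_{ek}|^4$. The last term lies between $0$ and $s^2$, so the number of states matters only at second order, and we adopt these values for $s_+$. For states nearly degenerate with the ordinary ones, the value of $s_+$ is an assumption.

\begin{table}
\caption{Inverted ordering. Majorana neutrinos are excluded, for any $m_0$ and any number of light states, if $b$ does not exceed the listed value (in meV). The entries follow from Eqs.~(\ref{condition}) and (\ref{io}) and are rounded down.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{cccc}
$s_+$ & $m_{\rm lim}=10$ meV & $m_{\rm lim}=5$ meV & $m_{\rm lim}\to0$\\
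\hline
$0.0446$ & $54$ & $70$ & $89$\\
$0.0168$ & $68$ & $100$ & $135$\\
$0.0065$ & $94$ & $151$ & $211$\\
\end{tabular}
\end{ruledtabular}
\end{table}

{\bf Discussion.} We take $s_+=0.0168$ unless stated otherwise. The present limits are $m_{\rm lim}=28$--$122$~meV, depending on the nuclear matrix element \cite{klz}, and $b=0.45$~eV \cite{katrin}. Equations (\ref{min}) and (\ref{any}) then exclude Majorana neutrinos for $m_0\ge0.25$--$0.44$~eV respectively, in both orderings and for any number of states. The published tritium limit was not obtained with the fit described above, so this statement applies only to extra states too light for KATRIN to resolve.

The next $\bb$ experiments aim at $m_{\rm lim}\simeq10$~meV \cite{yang}, and Project~8 at a tritium sensitivity of $40$~meV \cite{p8}. Table~\ref{tab} shows what is required in the inverted ordering. For example, $b=60$~meV gives $\meff>11$~meV in every scheme. The tritium bound on the full sum is essential here. The restriction $M=2.5$~eV used in Ref.~\cite{cgz} would by itself allow $S=42$~meV, enough for complete cancellation.

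The normal ordering is at present preferred \cite{nufit}. As a hypothetical case, take $M=2.5$~eV and negligible smearing. Suppose that $m_{\rm fit}\le110$~meV, and that $n/\hat C\le0.035$~eV$^2$ at $\hat x=0.2$~eV. Both would hold for three neutrinos with $m_0=0.1$~eV. Equation (\ref{low}) gives $m_0>79$~meV, and Eq.~(\ref{min}) gives $\meff>14$~meV. A negative search at $10$~meV would then establish the Dirac nature for any number of states below $M$, with no input from cosmology.

The situation changes if the extra masses can fill the whole tritium spectrum, $L=18.6$~keV. Take the inverted best fit with $m_0=15$~meV, for which $\mu=19.3$~meV. Attach a tower (\ref{shift}) to each ordinary state, with $a=m_i$ and $\delta=1.4$~meV. Normalization requires $1/(1-s)=\sum_il_i/z_i$, or $s=0.043$. The beta spectrum is exactly that of three neutrinos with $m_\beta\simeq50$~meV. Yet Eq.~(\ref{tower}) gives $S\ge2S_L/\pi>20$~meV from the states below $L$. If they are divided into two groups of equal $S$, the two phases can be chosen so that $\meff=0$.

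The states above $L$ can be dropped at the cost of a common normalization. Since $f_m(x)$ is uniformly continuous on the remaining range, finitely many states reproduce the spectrum to any accuracy. We do not claim that this example survives reactor spectral data. It shows that the beta spectrum and the $99\%$ solar bound cannot exclude it unless the endpoint or the individual ordinary masses are known to about $1$~meV. The uncertainty of the tritium $Q$ value is now $22$~meV \cite{qvalue}.

{\bf Final considerations.} The results have the following limits. First, Eq.~(\ref{condition}) is necessary and sufficient with respect to the inputs (\ref{inputs}). Further data, such as short-baseline spectra, can only raise the minimum. Second, nothing is gained where $\mu=0$, that is, in the normal ordering with $m_0$ of a few meV. Third, the numerical examples treat limits of different confidence levels as fixed intervals, and $m_{\rm lim}$ carries the uncertainty of the nuclear matrix elements. Equation (\ref{fit}) concerns expected rates, so experimental errors must be included in $b$. Fourth, we assume the allowed shape of the beta spectrum, and that $\bb$ proceeds only through the exchange of the states considered. A pseudo-Dirac pair with unobservable splitting counts as a Dirac particle.

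{\bf Conclusions.} The Dirac nature of neutrinos can be inferred from a negative $\bb$ search without knowing how many light neutrinos exist. The exact condition is Eq.~(\ref{condition}), and its tritium input follows from a three-parameter fit that is valid for all spectra below a given mass. For heavier states the area rule takes its place. There an endpoint uncertainty $\delta$ leaves room for a sterile amplitude that grows as $(4/\pi)\,\delta\ln L$, which makes the tritium $Q$ value one of the quantities on which the determination of the neutrino nature depends.

\begin{thebibliography}{99}
\bibitem{nufit} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390, Table~2.
\bibitem{cgz} M.~Czakon, J.~Gluza and M.~Zra{\l}ek, hep-ph/0003161.
\bibitem{ge} S.-F.~Ge, C.-F.~Kong, M.~Lindner and J.~P.~Pinheiro, arXiv:2511.15391.
\bibitem{penedo} J.~T.~Penedo and S.~T.~Petcov, arXiv:2603.06787.
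\bibitem{cancel} J.~Barry, W.~Rodejohann and H.~Zhang, arXiv:1105.3911; Y.~F.~Li and S.-S.~Liu, arXiv:1110.5795; C.~Giunti and E.~M.~Zavanin, arXiv:1505.00978.
\bibitem{jana} S.~Jana, L.~Puetter and A.~Yu.~Smirnov, arXiv:2408.01488.
\bibitem{yang} R.~Yang and J.~Liao, arXiv:2610.15060.
\bibitem{goswami} S.~Goswami, Hemanth~M., D.~Pachhar and N.~Rajeev, arXiv:2603.17689.
\bibitem{seesaw} A.~de~Gouv\^ea, J.~Jenkins and N.~Vasudevan, hep-ph/0608147.
\bibitem{mixed} R.~Allahverdi, B.~Dutta and R.~N.~Mohapatra, arXiv:1008.1232; J.~Barry, R.~N.~Mohapatra and W.~Rodejohann, arXiv:1012.1761.
\bibitem{effective} J.~Studnik and M.~Zra{\l}ek, hep-ph/0110232; Y.~Farzan and A.~Yu.~Smirnov, hep-ph/0211341; G.-y.~Huang, W.~Rodejohann and S.~Zhou, arXiv:1910.08332.
\bibitem{jacobi} C.~G.~J.~Jacobi, J.\ Reine Angew.\ Math.\ {\bf 22}, 285 (1841).
\bibitem{kk} V.~S.~Basto-Gonzalez, A.~Esmaili and O.~L.~G.~Peres, arXiv:1205.6212; W.~Rodejohann and H.~Zhang, arXiv:1407.2739.
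\bibitem{solar} K.~Goldhagen, M.~Maltoni, S.~E.~Reichard and T.~Schwetz, arXiv:2109.14898, Table~2 and Sec.~4.
\bibitem{klz} KamLAND-Zen Collaboration, Phys.\ Rev.\ Lett.\ {\bf 135}, 262501 (2025).
\bibitem{katrin} KATRIN Collaboration, arXiv:2406.13516.
\bibitem{p8} Project~8 Collaboration, arXiv:1703.02037.
\bibitem{qvalue} M.~Medina~Restrepo and E.~G.~Myers, Phys.\ Rev.\ Lett.\ {\bf 131}, 243002 (2023).
\end{thebibliography}

\end{document}
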